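\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\va}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\lm}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{{\bf 1}}
\newcommand{\su}{\subseteq}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\centerline{{\bf Metrically projective normed spaces are free:}}

\centerline{{\bf a proof from the triangle inequality}}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}

\medskip
Helemskii proved that a normed space is metrically projective precisely when it is isometrically
isomorphic to $l_1^0(M)$, the space of finitely supported functions on a set $M$ with the
$l_1$-norm. His proof passes to the completion and relies on two theorems of Grothendieck on
$L_1$-spaces. We give a direct proof, about a page long, which uses only the triangle inequality and
the solution of two scalar linear equations. The same argument describes the metrically projective
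Banach spaces.

A short example then shows that the theorem fails if liftings may increase the norm by an
arbitrarily small amount.

\section{Introduction}

We begin with the definitions, taken from~\cite{hel}. The scalars may be real or complex. An
operator $\tau:Y\to X$ between normed spaces is a \emph{strict coisometry} if the image of the
closed unit ball of $Y$ is the closed unit ball of $X$. It is a \emph{coisometry} if the same holds
for the open balls. A \emph{lifting} of an operator $\va:E\to X$ \emph{across} $\tau$ is an operator
$\psi:E\to Y$ with $\tau\psi=\va$.

\medskip
{\bf Definition 1.1.} A normed space $E$ is \emph{metrically projective} if each bounded operator
$\va:E\to X$ has, across each strict coisometry $\tau:Y\to X$, a lifting of norm $\|\va\|$. A Banach
space is \emph{metrically projective as a Banach space} if this holds whenever $X$ and $Y$ are
complete.

\medskip
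For a set $M$ and $t\in M$, let $e_t\in l_1(M)$ be the characteristic function of $\{t\}$, and let
$l_1^0(M)$ be the linear span of all $e_t$. For empty $M$ both spaces are zero. In the language
of~\cite{hel}, the spaces $l_1^0(M)$ are the \emph{metrically free} normed spaces. Our subject is
the following theorem of Helemskii~\cite[Theorem 3.5]{hel}, together with its easy converse:

\smallskip
-- \emph{up to isometric isomorphism, the $l_1^0(M)$ are the only metrically projective normed
spaces.}

\medskip
The proof in~\cite{hel}, the only one we know in the literature, has two stages. The first
identifies the completion of $E$. This completion is shown to be projective and then, by the
Hahn--Banach theorem and the duality for projective tensor products, to be flat. One theorem of
Grothendieck~\cite{gro} makes it an $L_1$-space, and another makes it some $l_1(M)$. The second
stage locates $E$ inside $l_1(M)$. Extreme points give the inclusion $l_1^0(M)\su E$, and an argument
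with disjoint supports gives the reverse one.

The first stage could be replaced by the description of the ranges of contractive projections on
$L_1$-spaces (Douglas~\cite{dou}; see also~\cite{bl} and, for sequence spaces,
\cite[Theorem 2.a.4]{lt}). But that description already contains the Banach version of the theorem,
and the second stage would remain. Short elementary arguments are known in finite dimensions.
Kobos~\cite{kob} recently gave one for the dual characterization of $l_\infty^n$, starting from the
fact that the dual ball is the convex hull of its extreme points. He also reports a short convexity
proof by Zippin~\cite{zip} for the ranges of norm-one projections on real $l_1^n$.

\medskip
Our aim is a proof in one stage. It uses no completion, duality, measure theory, compactness or
extreme points, and it quotes no theorem. We represent $E$ as a quotient of $l_1^0(N)$, where $N$
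contains \emph{exactly one} unit vector from each one-dimensional subspace of $E$. With this choice,
every contractive right inverse of the quotient map has a coordinate subspace as its range. Thus the
lifting of the identity is itself the required isometric isomorphism.

Two ingredients are old. One is the quotient map, usually taken with the whole unit sphere or ball as
the index set (see, e.g.,~\cite[Section 2]{hel2}). The other is Lemma 1 below. It is a discrete form
of a familiar fact from the theory in~\cite{dou,bl}: a contractive projection on $L_1$ that fixes $f$
preserves the space of functions vanishing off the support of $f$. Its proof takes one displayed
line. What we add is the choice of $N$ and Lemma 2, which together lead from this fact straight to
the theorem.

\medskip
Section 2 contains the whole proof (Proposition 2.1 and Theorem 2.2) and the Banach version
(Theorem 2.3). Section 3, which is not needed for the proof, gives the example mentioned in the
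abstract. It answers a question in~\cite[Remark 3.6]{hel}.

\section{The lifting of the identity is an isometry onto $l_1^0(M)$}

For completeness we first recall the standard proof of the easy direction.

\medskip
{\bf Proposition 2.1.} {\it For every set $M$, the space $l_1^0(M)$ is metrically projective.}

\smallskip
PROOF. Let $\tau:Y\to X$ be a strict coisometry and $\va:l_1^0(M)\to X$ a bounded operator. For each
$t\in M$ choose $y_t\in Y$ with $\tau(y_t)=\va(e_t)$ and $\|y_t\|\le\|\va\|$. Then
$\psi(\xi):=\sum_t\xi(t)y_t$ defines a lifting of $\va$, and
$\|\psi\|\le\|\va\|=\|\tau\psi\|\le\|\psi\|$. $\Box$

\medskip
{\bf Theorem 2.2} (Helemskii). {\it If a normed space $E$ is metrically projective, then there are a
set $M$ and an isometric isomorphism of $E$ onto $l_1^0(M)$.}

\smallskip
PROOF. Choose one unit vector in each one-dimensional subspace of $E$, and let $N$ be the set of
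the chosen vectors. The operator
$$
\s:l_1^0(N)\to E,\qquad \s(e_u):=u,
$$
is contractive. It is a strict coisometry, because every non-zero $x\in E$ equals $\s(\lm e_u)$ for
some $u\in N$ and some $\lm$ with $|\lm|=\|x\|$. Lifting the identity of $E$, we obtain a contractive
operator $\rho:E\to l_1^0(N)$ with $\s\rho=\id_E$. Since $\|x\|=\|\s\rho(x)\|\le\|\rho(x)\|\le\|x\|$,
this operator is an isometry.

Write $f_u(x)$ for the $u$-th coordinate of $\rho(x)$. The $f_u$ are linear functionals on $E$, and
$$
x=\sum_{u\in N}f_u(x)\,u,\qquad \|x\|=\sum_{u\in N}|f_u(x)|\qquad(x\in E).\eqno(2.1)
$$
Let $S(x):=\{u\in N: f_u(x)\ne0\}$ be the support of $\rho(x)$. The elements $u$ of $N$ are
themselves vectors of $E$, so $S(u)$ makes sense.

\medskip
{\bf Lemma 1.} {\it If $x\in E$ and $u\in S(x)$, then $S(u)\su S(x)$.}

\smallskip
Fix $w\in N\setminus S(x)$. The function
$$
p(y):=\|y\|-|f_w(y)|=\sum_{v\ne w}|f_v(y)|
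$$
is a seminorm on $E$. By (2.1) and the triangle inequality for $p$,
$$
\|x\|=p(x)\le\sum_{u\in N}|f_u(x)|\,p(u)=\|x\|-\sum_{u\in N}|f_u(x)|\,|f_w(u)|.\eqno(2.2)
$$
So every term of the last sum is zero. Hence $w\notin S(u)$ whenever $u\in S(x)$.

\medskip
{\bf Lemma 2.} {\it If $x\in E$ and $u\in S(x)$, then $\rho(u)=e_u$.}

\smallskip
Take any $v\in S(u)$. Choose scalars $\alpha,\beta$, not both zero, such that $y:=\alpha u+\beta v$
satisfies $f_u(y)=0$. Lemma 1 gives $S(v)\su S(u)$, and so $S(y)\su S(u)$. For every scalar $\lm$ we
have $f_u(x-\lm y)=f_u(x)\ne0$. Lemma 1, applied to $x-\lm y$, therefore gives
$$
S(y)\su S(u)\su S(x-\lm y)\qquad\mbox{for all }\lm.
$$
If $S(y)$ contained a point $w$, this would fail for $\lm:=f_w(x)/f_w(y)$. Thus $S(y)$ is empty,
that is, $y=0$. So $u$ and $v$ are proportional, and $v=u$ by the choice of $N$. We have shown that
$\rho(u)=c\,e_u$ for some scalar $c$. Applying $\s$, we get $c=1$.

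\medskip
{\bf Completion of the proof.}

\smallskip
Let $M$ be the union of the sets $S(x)$, $x\in E$. The isometry $\rho$ maps $E$ into the subspace
$l_1^0(M)$ of $l_1^0(N)$. By Lemma 2, its range contains $e_u$ for every $u\in M$. Hence this range
is $l_1^0(M)$. $\Box$

\bigskip
The two lemmas do not depend on the finiteness of the supports. So we also obtain the Banach
version, which is deduced from Grothendieck's theorems in~\cite[Proposition 3.2]{hel}.

\medskip
{\bf Theorem 2.3.} {\it A Banach space $E$ is metrically projective as a Banach space if and only if
it is isometrically isomorphic to $l_1(M)$ for some set $M$.}

\smallskip
PROOF. Replace $l_1^0$ by $l_1$ in the two preceding proofs. The operators $\psi$ and $\s$ are now
given by absolutely convergent series in Banach spaces. Inequality (2.2) still holds, because
$p\le\|\cdot\|$ and so $p$ is continuous. Lemma 2 needs no change. Finally, $\rho(E)$ is a complete
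subspace of $l_1(M)$ containing all $e_u$, $u\in M$, so it equals $l_1(M)$. $\Box$

\section{Extremely projective normed spaces need not be free}

Inequality (2.2) uses the exact preservation of the norm. We show that the theorem itself requires
it. Following~\cite{hel}, call a normed space $E$ \emph{extremely projective} if each bounded
operator $\va:E\to X$ has, across each coisometry $\tau:Y\to X$ and for each $\e>0$, a lifting of
norm less than $\|\va\|+\e$. Helemskii asked in~\cite[Section 2]{hel2} and~\cite[Remark 3.6]{hel}
whether such a space must be isometrically isomorphic to some $l_1^0(M)$. We are not aware of a
published answer. The example below comes from a small perturbation of a basis, a standard device for
comparing dense subspaces (cf.~\cite{gri} and~\cite[Theorem 2.1]{hr}).

\medskip
{\bf Proposition 3.1.} {\it Let $E$ be the subspace of $l_1(\N)$ spanned by $l_1^0(\N)$ and the
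sequence $(1/j!)_{j\ge1}$. Then $E$ is extremely projective, but it is not isometrically isomorphic
to any $l_1^0(M)$.}

\smallskip
PROOF. The vectors $w_k:=\sum_{j\ge k}(k!/j!)\,e_j$, $k\ge1$, lie in $E$ and satisfy
$$
e_k=w_k-\frac{w_{k+1}}{k+1},\qquad \|w_k-e_k\|\le\sum_{i\ge1}(k+1)^{-i}=\frac1k.
$$
For $n\ge2$ define $T_n:l_1^0(\N)\to E$ by $T_n(e_k):=e_k$ for $k<n$ and $T_n(e_k):=w_k$ for
$k\ge n$. Its range contains $w_n$ and all $e_k$, so $T_n$ is surjective. Also
$\|T_n(\xi)-\xi\|\le\|\xi\|/n$ for all $\xi$. Hence $T_n$ is invertible, with $\|T_n\|\le(n+1)/n$ and
$\|T_n^{-1}\|\le n/(n-1)$.

Let $\tau:Y\to X$ be a coisometry and $\va:E\to X$ a bounded operator. Choosing preimages of the
vectors $\va T_n(e_k)$ as in Proposition 2.1, we obtain a lifting $\chi_n$ of $\va T_n$ with
$\|\chi_n\|\le\|\va T_n\|+1/n$. Then $\chi_nT_n^{-1}$ is a lifting of $\va$. Its norm is at most
$((n+1)\|\va\|+1)/(n-1)$, which tends to $\|\va\|$. Thus $E$ is extremely projective.

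Every $l_1^0(M)$ is spanned by the extreme points of its closed unit ball. Now let $x\in E$ be a unit
vector with at least two non-zero coordinates, one of them $x_k$. Then $x$ is a proper convex
combination of the normalizations of $x_ke_k$ and $x-x_ke_k$, which are distinct vectors of $E$. So
all extreme points of the closed unit ball of $E$ lie in $l_1^0(\N)$, and they do not span $E$.
$\Box$

\medskip
{\bf Remark 3.2.} By Theorem 2.2, this space is not metrically projective. Thus the two kinds of
projectivity differ for normed spaces, whereas their Banach versions coincide by the work of
Grothendieck (see~\cite[Section 3]{hel}).

\end{document}
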